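\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dyson Singularity and Localization of Thermally Excited Majorana Fermions in 2D Topological Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortex-antivortex pairs that appear below the Berezinskii-Kosterlitz-Thouless (BKT) temperature have been proposed as hosts of Majorana fermions (MFs) in 2D spin-orbit coupled Fermi superfluids. Existing analytic treatments consider one pair at a time, although a large pair overlaps many small ones. We determine the low-energy spectrum of a dilute gas of pairs with the Kosterlitz-Thouless size distribution and random tunneling amplitudes, keeping the tunneling between all vortices. We prove that the number of levels below an energy $E$ vanishes only as $[\ln(1/E)]^{2-2\pi J/T}$, where $J$ is the phase stiffness, and that it takes a universal form at $T_{\rm BKT}$. Despite this singularity, the coupling between two distant MFs remains exponentially small up to and including $T_{\rm BKT}$. The results give the thermal yield of well separated MFs and narrow the temperature window for observing them.
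\end{abstract}

\maketitle

Vortices in a two-dimensional (2D) topological superfluid bind Majorana fermions (MFs), whose non-Abelian statistics makes them candidates for storing quantum information \cite{Read,Nayak}. An $s$-wave Fermi superfluid enters such a phase when spin-orbit (SO) coupling is combined with a strong enough Zeeman field \cite{Zhang}. In the laboratory, both 2D SO coupling \cite{Huang} and the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{KT,Murthy} have been realized in Fermi gases. The phase stiffness $J$ and the transition temperature $T_{\rm BKT}$ of the SO coupled gas have been calculated \cite{He,Gong,Devreese}, and general upper bounds on them are known \cite{Hazra}.

Much less is known about the MFs carried by thermal vortex-antivortex (V-AV) pairs. Gong \emph{et al.} \cite{Gong} proposed to observe them between a vortex lattice melting temperature $T_{\rm Vortex}=0.3J$ and $T_{\rm BKT}$. Their argument rests on the divergence of the mean-square pair size at $T_{\rm BKT}$, and they noted that it describes only the average pair. Simulations of a $p$-wave lattice model \cite{Bauer} found exponentially small splittings and a strongly suppressed density of states at low temperature, and a thermal metal above $T_{\rm BKT}$. Recently, Mikheeva and K\"onig \cite{MK} studied the effect of Majorana hybridization on the transition, treating the fermions in the two-vortex approximation. That approximation cannot determine the low-energy spectrum. A pair with a very small splitting is much larger than the distance between other pairs, and its MFs can tunnel through them. Such tunneling can produce a Majorana metal when vortices are dense \cite{Laumann}.

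In this Letter, we control the tunneling through arbitrarily many pairs of all sizes. Let $N(E)$ be the mean number of levels per unit area with energy at most $E$, and let $\ell=\ln(t_0/E)$, where $t_0$ is the tunneling scale. For the dilute pair gas defined below we obtain four results.

(I) For $0<T<T_{\rm BKT}$, $N(E)$ is of order $\ell^{\,2-2\pi J/T}$ as $E\to0$, which exceeds every positive power of $E$. The upper and lower bounds on the prefactor coincide in the dilute limit.

(II) At $T_{\rm BKT}$, $N(E)\simeq1/(16\pi\xi^2\ell^2\ln^2\ell)$, up to a factor that tends to one in the dilute limit. Here $\xi$ is the decay length of a MF.

(III) For all $T\le T_{\rm BKT}$, the coupling between two distant MFs is exponentially small with probability tending to one.

(IV) The fraction of pairs that carry well separated MFs stays small even at $T_{\rm BKT}$. The lower end of the useful temperature window is set by the size of the cloud and can lie far above $T_{\rm Vortex}$.

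We consider vortices that are static on the fermionic time scale, as in Ref.~\cite{Bauer}, and retain only their zero modes $\gamma_j$. The Hamiltonian is ($k_B=1$)
\begin{equation}
H=\frac{i}{4}\sum_{i,j}A_{ij}\gamma_i\gamma_j ,
\end{equation}
with $A$ real and antisymmetric. The level energies are the singular values of $A$, each of which occurs twice. The SO coupling, Zeeman field and binding energy enter through $J$, $\xi$, $t_0$ and the properties of the vortex core. We set $\xi=t_0=1$ until the final formulas.

Each pair has its vortex in a box of area $V$. In the Kosterlitz-Thouless (KT) description, the pairs are independent. Those of size $r$ have intensity $\nu(r)=y(r)^2/r^4$ with respect to the positions of their two ends, for $r$ above a core size $r_0\le1$. Screening is included through the flow \cite{KT,Kosterlitz}
\begin{equation}
\frac{dK^{-1}}{d\ln r}=4\pi^3y^2,\qquad \frac{dy}{d\ln r}=(2-\pi K)y ,
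\label{flow}
\end{equation}
where $y(r_0)=y_0$ is the bare fugacity and $K(\infty)=J/T$. Our proof uses only the following two properties, with constants $B,D\ge1$ and a large parameter $M$.

(A) Whatever other pairs are present, the conditional (Papangelou) intensity for adding a pair is at most $\nu(r)$. The tail $\bar\rho(R)=\int_{r>R}\nu(r)\,d^2r$ obeys
\begin{equation}
\bar\rho(0)\le\frac{B}{M^2},\qquad
\bar\rho(R)\le\frac{B}{R^2(M+\log_2R)^2}\quad(R\ge1),
\label{tail}
\end{equation}
as well as $\bar\rho(0)\le D\bar\rho(1)$ and $\bar\rho(R)\le D\bar\rho(2R)$. We write $\rho(R)$ for the actual density of pairs larger than $R$. For independent pairs $\rho=\bar\rho$.

(B) All amplitudes satisfy $|A_{ij}|\le e^{-r_{ij}}$, where $r_{ij}$ is the distance between the vortices. The amplitude $A_p$ between the two ends of a pair $p$ of size $r$ is not sharply fixed. Given all positions and all other amplitudes, the mean of $|A_p-\tau|^{-1/4}$ is at most $\Phi(r)^{1/4}$ for every real $\tau$, where $\Phi(r)=B(1+r)e^{r}$.

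The KT gas satisfies (A) for every $T\le T_{\rm BKT}$. With $z=\pi K/2$, the flow conserves $2\pi^2y^2-(z^{-1}+\ln z-1)$, which is nonpositive in this range. Since $z^{-1}+\ln z-1\le(z-1)^2/2$ for $z\ge1$, we have $\pi K-2\ge4\pi y$, and hence
\begin{equation}
1/y(r)\ge1/y_0+4\pi\ln(r/r_0).
\end{equation}
Together with $\bar\rho(R)\le\pi y(R)^2/R^2$, this gives Eq.~(\ref{tail}) with $B=\pi$ and $M=r_0/y_0$. The constant $D$ exists because $K(r)\le K(r_0)$.

Property (B) holds for $A_{ij}=\pm(1+r_{ij})^{-1/2}e^{-r_{ij}}\cos\varphi_{ij}$ with independent uniform phases. This models the oscillating amplitude of Ref.~\cite{Cheng}, where $\varphi_{ij}=k_Fr_{ij}+{\rm const}$. In a fixed box these phases do become independent and uniform as $k_F\xi\to\infty$. Indeed, every nontrivial integer combination of the distances has a probability density, so the Riemann-Lebesgue lemma applies. A nonoscillating amplitude with an arbitrarily small independent relative fluctuation of bounded density also satisfies (B), with a larger constant.

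Hard cores and the feedback of the MFs on the vortices are allowed too. With hard cores, adding a pair or changing $A_p$ changes $H$ by an operator of bounded norm, and so multiplies the fermionic partition function by a bounded factor. At fixed $T$ this only rescales $\nu$ and $B$.

Our central result is the following. Assume (A) and (B), with $M$ larger than a threshold $M_0(B)$. There is a number $\kappa\ge1/2$, with $1-\kappa=O(M^{-1/6})$, such that for every fixed $0<\delta<1$ and $\ell\to\infty$,
\begin{align}
N(E)&\le\rho\big((1-\delta)\ell\big)+o\big(\bar\rho(\ell)\big),\label{upper}\\
N(E)&\ge\rho\big((1+\delta)\ell/\kappa\big)-o\big(\bar\rho(\ell)\big).\label{lower}
\end{align}
Furthermore, place two additional MFs at points $x,x'$ a distance $R$ apart, with (A) and (B) holding in their presence. Their coupling $\Gamma$, including tunneling through all pairs, satisfies
\begin{equation}
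\mathbb P\big\{|\Gamma|>e^{-(\kappa-\delta)R}\big\}\to0\quad(R\to\infty).
\label{loc}
\end{equation}
All three limits are uniform in $V$ and $M$.

To prove these statements we first eliminate pairs at zero energy. We use fractional moments \cite{AM} and an expansion in self-avoiding paths \cite{SAW}. Let $S$ be a set of pairs and $x$ a site outside $S$. Define the dressed mode $\psi_x$ as the vector supported on $x$ and $S$ with $\psi_x(x)=1$ and $A\psi_x=0$ on $S$. For $x'$ outside $S$, the effective coupling is
\begin{equation}
\Gamma_S(x',x)=A_{x'x}+\sum_{j\in S}A_{x'j}\psi_x(j).
\label{schur}
\end{equation}
This is a Schur complement of $A$, so it is antisymmetric and its diagonal vanishes. Let $j$ and $\bar j$ be the two ends of $p\in S$. Eliminating $S\setminus p$ from the equation $(A\psi_x)(\bar j)=0$ gives
\begin{equation}
\psi_x(j)=\frac{\Gamma_{S\setminus p}(\bar j,x)}{\Gamma_{S\setminus p}(j,\bar j)} .
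\label{mode}
\end{equation}
The numerator does not contain $A_p$, and the denominator is $\pm A_p$ plus terms that do not contain it. By (B) the denominator is almost surely nonzero. Adding pairs one at a time then shows that all the submatrices we invert are almost surely invertible.

Let $\langle\cdot\rangle$ denote the average over amplitudes at fixed positions. We insert Eq.~(\ref{mode}) into Eq.~(\ref{schur}), use the subadditivity of the power $1/4$, average over $A_p$ with (B), and iterate. The result is
\begin{equation}
\langle|\Gamma_S(x,x')|^{1/4}\rangle\le Z(x,x'),\qquad
\langle\|\psi_x\|^{1/4}\rangle\le Y(x).
\label{paths}
\end{equation}
Here $Z(x,x')$ is a sum over paths that start at $x$, jump to one end of a pair in $S$, cross that pair, jump to another pair, and so on, ending with a jump to $x'$. No pair is used twice, and the direct jump is included. A jump of length $d$ has weight $e^{-d/4}$, and a crossing has weight $\Phi(r)^{1/4}$. The sum $Y(x)$ runs over paths from $x$ that stop after any number of crossings, with weight one for the empty path.

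Both sums increase when pairs are added. Two standard consequences of (A) therefore reduce the problem to the Poisson gas of intensity $\nu$. The mean of an increasing function of the configuration $\omega$ is at most its Poisson mean \cite{GK}. Also, for $F\ge0$ \cite{NZ},
\begin{equation}
\mathbb E\sum_{p\in\omega}F(p,\omega\setminus p)\le\int\nu(dp)\,\mathbb E F(p,\omega).
\label{gnz}
\end{equation}
Equation (\ref{gnz}) can be iterated for several distinct pairs, and it is an equality in the Poisson gas.

A direct average of $Z$ fails, because $\Phi$ grows exponentially while $\nu$ decays as a power. The geometry is that of greedy paths with heavy-tailed rewards \cite{GM}, and at $T_{\rm BKT}$ the tail is marginal. We therefore proceed scale by scale, lowering the exponent of the moment at each step.

This requires an inequality of the van den Berg-Kesten type \cite{BK}. Let $Z_0',\dots,Z_m'$ be path sums with fixed endpoints in a Poisson gas, where the last endpoint may be free. Let $X$ be the part of the product $\prod_iZ_i'$ in which no two paths share a pair. Then
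\begin{equation}
\mathbb E X^{t}\le\prod_i\mathbb E\,(Z_i')^{t}\qquad(0<t\le1).
\label{bk}
\end{equation}
To see this, take a shared gas of intensity $(1-u)\nu$ and, for each $i$, an independent private gas of intensity $u\nu$. Let path $i$ use the shared gas and its own private gas, with no pair used twice. At $u=0$ and $u=1$, $\mathbb EX^t$ equals the left and right sides of Eq.~(\ref{bk}), respectively.

Adding a pair $p$ to the $i$th private gas increases $X$ by some $X_i\ge0$. Adding it to the shared gas increases $X$ by $\sum_iX_i$, since only one path can use it. By the differentiation formula for Poisson averages \cite{LP}, $d\,\mathbb EX^t/du$ is the integral over $\nu(dp)$ of the mean of
\begin{equation*}
\sum_i\big[(X+X_i)^t-X^t\big]-\Big[\Big(X+\sum_iX_i\Big)^t-X^t\Big].
\end{equation*}
This is nonnegative by concavity. To ensure integrability, we first limit the number of crossings per path and then remove the limit by monotone convergence. This proves Eq.~(\ref{bk}).

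For $M\ge e^{12}$ and $k=0,1,\dots$, we now set
\begin{equation}
b_k=\tfrac1{12}\ln(M+k),\quad L_k=2^{k+2}b_0,\quad \lambda_k=b_k/L_k ,
\end{equation}
and $L_{-1}=0$. Then $b_k\ge1$, $\lambda_0=1/4$ and $\lambda_k\le\frac23\lambda_{k-1}$. A length in $(L_{k-1},L_k]$ is said to be of class $k$. With $\rho_k=\bar\rho(L_{k-1})$, Eq.~(\ref{tail}) and $\Phi(r)e^r\le Be^{3r}$ give
\begin{align}
\rho_k&\le16B\lambda_k^2(M+k)^{-2},\label{dens}\\
[\Phi(r)e^r]^{\lambda_k}&\le B^{1/4}(M+k)^{1/4}\quad(r\le L_k).\label{weight}
\end{align}
Define decay rates by $\kappa_{-1}=1$ and $\kappa_k=\kappa_{k-1}-\theta_k$, where
\begin{equation}
\theta_k=c\,(M+k)^{-7/6},\qquad c=(512\pi)^{2/3}B^{5/6}.
\end{equation}
They decrease to a limit $\kappa\ge1-7cM^{-1/6}$. We choose $M_0$ so that $\kappa\ge1/2$.

Let $Z_k$ and $Y_k$ be the path sums that use only pairs of class at most $k$. The key estimate is
\begin{equation}
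\mathbb E\,Z_k(x,x')^{4\lambda_k}\le8e^{-\lambda_k\kappa_k|x-x'|},\quad
\mathbb E\,Y_k(x)^{4\lambda_k}\le8 .
\label{key}
\end{equation}
We prove it by induction in the Poisson gas. If it holds for $k-1$, Jensen's inequality and $8^{2/3}=4$ give
\begin{equation}
\mathbb E\,Z_{k-1}^{4\lambda_k}\le4e^{-\lambda_k\kappa_{k-1}|x-x'|},\qquad
\mathbb E\,Y_{k-1}^{4\lambda_k}\le4 .
\label{jensen}
\end{equation}
For $k=0$ these bounds hold directly, since $Z_{-1}=e^{-|x-x'|/4}$ and $Y_{-1}=1$.

Group the paths in $Z_k$ by the ordered list of $m$ pairs of class $k$ that they cross. The $m+1$ intervening segments use lower classes and share no pair. We apply subadditivity of the power $4\lambda_k\le1$ to the sum over lists, and integrate over the listed pairs with Eq.~(\ref{gnz}). The segments are then factorized by Eq.~(\ref{bk}) and bounded by Eq.~(\ref{jensen}).

Next multiply by $e^{\lambda_k\kappa_k|x-x'|}$. If $\mathbf e$ is the unit vector from $x$ to $x'$, this factor is the product of $e^{\lambda_k\kappa_k\mathbf e\cdot\mathbf v}$ over the displacements $\mathbf v$ of all segments and listed crossings. The last segment contributes at most $4$. Each earlier segment involves the integral
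\begin{align}
\int d^2v\,e^{-\lambda_k(\kappa_{k-1}|\mathbf v|-\kappa_k\mathbf e\cdot\mathbf v)}
&=\frac{2\pi\kappa_{k-1}}{\lambda_k^2(\kappa_{k-1}^2-\kappa_k^2)^{3/2}}\nonumber\\
&\le\frac{2\pi}{\lambda_k^2\theta_k^{3/2}} .
\end{align}
The pair that follows it has two orientations, density at most $\rho_k$, and weight bounded by Eq.~(\ref{weight}). Together they contribute at most
\begin{equation}
q_k=4\cdot\frac{2\pi}{\lambda_k^2\theta_k^{3/2}}\cdot2\rho_k\,B^{1/4}(M+k)^{1/4}\le\frac12 ,
\end{equation}
by Eq.~(\ref{dens}) and the choice of $\theta_k$. The sum over $m$ is therefore at most $4\sum_{m\ge0}q_k^m\le8$.

For $Y_k$ we omit the factors containing $\mathbf e$. The integral becomes $2\pi/(\lambda_k\kappa_{k-1})^2$, so $q_k$ is replaced by a number $q_k'\le q_k$ with $q_k'=O((M+k)^{-7/4})$. This completes the proof of Eq.~(\ref{key}). Keeping only the terms with $m\ge1$ in the latter calculation also gives
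\begin{equation}
\mathbb E\,(Z_k-Z_{k-1})^{4\lambda_k}\le8q_k',\quad
\mathbb E\,(Y_k-Y_{k-1})^{4\lambda_k}\le8q_k' .
\label{incr}
\end{equation}

We turn to the upper bound (\ref{upper}). Order the pairs by size. For a pair $p$ with ends $j,\bar j$, let $S$ consist of the preceding pairs, and use $S$ to define $\psi_j$ and $\psi_{\bar j}$. Repeated block inversion gives the exact decomposition
\begin{equation}
A^{-1}=\sum_p\frac{\psi_{\bar j}\psi_j^{T}-\psi_j\psi_{\bar j}^{T}}{\Gamma_S(j,\bar j)} .
\end{equation}
Each term has rank two and trace norm at most $2w_p$, where $w_p=\|\psi_j\|\|\psi_{\bar j}\|/|\Gamma_S(j,\bar j)|$. The terms with $Ew_p>1$ can supply at most two singular values each. The sum of the other terms has at most $2E\sum w_p$ singular values of size $1/E$ or more. Hence
\begin{equation}
VN(E)\le\mathbb E\sum_p\min(1,Ew_p).
\end{equation}

Pairs larger than $(1-\delta)\ell$ contribute at most $V\rho((1-\delta)\ell)$. For a smaller pair of class $k$ we use $\min(1,Ew_p)\le(Ew_p)^{\lambda_k/2}$. The two modes do not depend on $A_p$, so averaging over it yields the factor $[E\Phi(r)]^{\lambda_k/2}$. For large $\ell$ this is at most $e^{-\delta\lambda_k\ell/4}$. We bound $(\|\psi_j\|\|\psi_{\bar j}\|)^{\lambda_k/2}$ by the arithmetic mean of $\|\psi_j\|^{\lambda_k}$ and $\|\psi_{\bar j}\|^{\lambda_k}$. Equations (\ref{paths}), (\ref{gnz}) and (\ref{key}) then give
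\begin{equation}
N(E)\le\rho\big((1-\delta)\ell\big)+8\sum_{k\le k_*}\rho_k\,e^{-\delta\lambda_k\ell/4},
\end{equation}
where $k_*$ is the class of $\ell$.

The term $k=0$ is $o(\bar\rho(\ell))$, because $\bar\rho(0)/\bar\rho(\ell)$ grows at most as a power of $\ell$. For $k=k_*-i\ge1$ we have $\rho_k\le D^{i+1}\bar\rho(\ell)$ and $\lambda_k\ell\ge2^{i-1}b_k$. These terms are therefore bounded by
\begin{equation*}
8\bar\rho(\ell)\sum_iD^{i+1}\exp(-\delta\,2^{i-3}b_{k_*-i}).
\end{equation*}
As $\ell\to\infty$, $M+k_*$ diverges uniformly in $M$. Since $b_k\ge1$, the sum tends to zero by dominated convergence. This proves Eq.~(\ref{upper}).

For the lower bound (\ref{lower}), set $R_+=(1+\delta)\ell/\kappa$. Let $S$ contain the pairs of size at most $R_+$, and let $\mathcal L$ be the set of ends of the larger pairs. For a vector $v$ on $\mathcal L$, the vector $\psi=\sum_xv_x\psi_x$ satisfies $\|A\psi\|=\|\Gamma_Sv\|$ and $\|\psi\|\ge\|v\|$. By the min-max principle, $A$ has at least as many singular values not exceeding $E$ as $\Gamma_S$ does.

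Let $c_x$ be the norm of column $x$ of $\Gamma_S$, and discard the columns with $c_x>E$. The remaining matrix has at most $\sum c_x^2/E^2$ singular values above $E$, where the sum runs over its columns. Thus
\begin{equation}
2VN(E)\ge2V\rho(R_+)-\mathbb E\sum_{x\in\mathcal L}\min(1,c_x^2/E^2).
\label{count}
\end{equation}
Now let $k_*$ be the class of $R_+$ and write $\lambda=\lambda_{k_*}$. Each term in the last sum is at most $e^{\lambda\ell}\sum_{x'\in\mathcal L}|\Gamma_S(x',x)|^{\lambda}$. The site $x'$ is either the partner of $x$ or an end of another large pair. Equations (\ref{paths}), (\ref{gnz}) and (\ref{key}) bound the mean in Eq.~(\ref{count}) by
\begin{equation}
16V\bar\rho(R_+)\left[e^{-\delta\lambda\ell}+\frac{4\pi\bar\rho(R_+)e^{\lambda\ell}}{\lambda^2\kappa^2}\right].
\end{equation}
The first term in the bracket tends to zero because $\lambda\ell\ge\min(\ell/4,b_{k_*}/8)$. The second is $O((M+k_*)^{-23/12})$, by Eq.~(\ref{dens}) and $\lambda\ell\le b_{k_*}$. Since $\bar\rho(R_+)\le\bar\rho(\ell)$, Eq.~(\ref{lower}) follows.

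It remains to prove Eq.~(\ref{loc}), where $\Gamma=\Gamma_S(x,x')$ and $S$ contains all pairs. Let $k_*$ be the class of $R$. By Eq.~(\ref{key}) and Markov's inequality,
\begin{equation*}
\mathbb P\big\{Z_{k_*}>e^{-(\kappa-\delta/2)R/4}\big\}\le8e^{-\delta\lambda_{k_*}R/2}\to0 .
\end{equation*}
By Eq.~(\ref{incr}), the probability that $Z_k-Z_{k-1}>e^{-L_k/4}$ is at most $8q_k'e^{b_k}=O((M+k)^{-5/3})$. The sum of these probabilities over $k>k_*$ tends to zero. The thresholds $e^{-L_k/4}$ with $k>k_*$ add up to less than $e^{-R/4}$ for large $R$. Hence $Z\le2e^{-(\kappa-\delta/2)R/4}$ with probability tending to one. Applying Markov's inequality to Eq.~(\ref{paths}) proves Eq.~(\ref{loc}).

The vector $A\psi_x$ has norm $|\Gamma|$, so the system has a level no higher than $|\Gamma|$. The same argument applied to $Y$ shows that $\|\psi_x\|$ is bounded in probability, uniformly in $V$. The dressed MF thus keeps a finite weight on its own vortex. This establishes (III).

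We now restore units and insert the KT size distribution. Below $T_{\rm BKT}$, Eq.~(\ref{flow}) gives $\rho(R)\simeq CR^{2-s}$, with $s=2\pi J/T>4$ and a constant $C>0$. Letting $\delta\to0$ in Eqs.~(\ref{upper}) and (\ref{lower}), we find
\begin{equation}
N(E)=w\,C\,\big[\xi\ln(t_0/E)\big]^{2-2\pi J/T},
\label{below}
\end{equation}
where $\kappa^{s-2}-o(1)\le w\le1+o(1)$. At $T_{\rm BKT}$ the flow gives $y(r)\simeq1/[4\pi\ln(r/r_0)]$, so that $\rho(R)\simeq1/[16\pi R^2\ln^2(R/r_0)]$. Therefore
\begin{equation}
N(E)=\frac{w}{16\pi\xi^2\,\ln^2(t_0/E)\,[\ln\ln(t_0/E)]^2},
\label{critical}
\end{equation}
with $\kappa^2-o(1)\le w\le1+o(1)$. These are results (I) and (II). Tunneling through the other pairs can only change the prefactor, and the bare fugacity enters Eq.~(\ref{critical}) only through $w$. Although each isolated vortex has a minigap, the thermal gas of vortices has no gap at any positive temperature.

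These formulas also restrict the conditions for observing thermal MFs. Since $y(r)$ decreases, so does $R^2\rho(R)$ for $R\ge r_0$. Consequently, for all $T\le T_{\rm BKT}$,
\begin{equation}
\frac{N(E)}{\rho(0)}\le\big(1+o(1)\big)\left(\frac{r_0}{\xi\ell}\right)^2 .
\end{equation}
The divergent mean-square size used in Ref.~\cite{Gong} is produced by rare pairs, and a typical pair does not separate its MFs.

For an estimate at finite $\ell$, we neglect the running of $K$ and count pairs larger than $\xi\ell$. A cloud with $N_p$ thermal pairs contains about $N_p(r_0/\xi\ell)^{s-2}$ of them. Requiring at least one gives
\begin{equation}
\frac{2\pi J}{2+\ln N_p/\ln(\xi\ell/r_0)}\lesssim T\le T_{\rm BKT}.
\end{equation}
The window is open only if $N_p\gtrsim(\xi\ell/r_0)^2$. For $r_0=\xi$ and $E=t_0/100$, the useful fraction is at most about $5\%$, and it falls to order $10^{-13}$ at $T=0.3J$. With $N_p=10^3$ the lower limit is $T\approx0.96J$, more than three times $T_{\rm Vortex}$. These numbers illustrate (IV); they extrapolate the leading asymptotic form and are not rigorous bounds.

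We close by comparing with other disordered Majorana systems and stating the limits of the result. The idea that rare extended defects with exponentially split end modes dominate the spectrum comes from work on Griffiths phases \cite{MDH,Mildenberger}. There a long defect has exponentially small probability, and the density of states is a power law. Logarithmic confinement makes a long V-AV pair only algebraically rare. This produces a logarithmic singularity of the type found by Dyson in a critical 1D chain \cite{Dyson}, now throughout a 2D phase and with an exponent fixed by the stiffness. At low temperature its weight is very small, which is compatible with the suppressed density of states in Ref.~\cite{Bauer}.

Our theorem concerns the zero-mode model with properties (A) and (B). We have not derived (A) from the full Coulomb gas: as in KT theory, the long-range interaction between pairs enters only through the running fugacity. Excited core states and vortex motion are omitted. The threshold $M_0$ has not been optimized and demands a much smaller fugacity than is expected near $T_{\rm BKT}$ in an atomic gas. Dense vortex phases, including the vortex liquid of Ref.~\cite{MK}, lie outside this regime.

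In summary, we have counted the near-zero-energy MFs of a dilute thermal V-AV gas, with tunneling through all pairs included. Their number has a logarithmic singularity at every temperature in the BKT phase and a universal form at the transition, while the coupling between distant MFs remains exponentially small. The resulting yield replaces the mean-square pair size as a criterion for observing thermal MFs in SO coupled Fermi superfluids.

\end{document}
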